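\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkm}{\mathfrak{m}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}

\title{Composition series and ideals of reduction number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an $\fkm$-primary ideal in a Cohen--Macaulay local ring $(A,\fkm)$ of dimension at least two, and suppose that $I^3=QI^2$ for a parameter ideal $Q\subseteq I$. We give an elementary proof of Kumashiro's inequality $\rme_1(I)\ge \rme_0(I)-\ell_A(A/I)+\rme_2(I)$. The proof multiplies a composition series of $I^2/QI$ by the powers of $Q$ and counts lengths. It does not need the hypothesis $\fkm I^2\subseteq QI$ of the original theorem, and it also leads to the characterization of equality.
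\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of an inequality between the first three Hilbert coefficients. General background on these coefficients can be found in \cite{RV}.

Let $(A,\fkm,k)$ be a Cohen--Macaulay local ring of dimension $d\ge 2$, let $I$ be an $\fkm$-primary ideal, and let $Q\subseteq I$ be a parameter ideal that is a reduction of $I$. When $k$ is infinite, every minimal reduction of $I$ is such an ideal. The {\it Hilbert coefficients} $\rme_i=\rme_i(I)$ are defined by
\[
\ell_A(A/I^{n+1})=\sum_{i=0}^d(-1)^i\rme_i\binom{n+d-i}{d-i}\qquad (n\gg0).
\]

Northcott's inequality \cite{No} states that $\rme_1\ge \rme_0-\ell_A(A/I)$. By Huneke \cite{H} and Ooishi \cite{O}, it is an equality exactly when $I^2=QI$. The next case, $I^3=QI^2$, was taken up by Sally \cite{S}, Vasconcelos \cite{V}, and Goto, Nishida and Ozeki \cite{GNO}. For such ideals Kumashiro found the inequality
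\begin{equation}\label{main}
\rme_1\ge \rme_0-\ell_A(A/I)+\rme_2 .
\end{equation}
The closest earlier arguments all go through the {\it Sally module} $\calS=\bigoplus_{n\ge1}I^{n+1}/Q^nI$ of \cite{V}.

\begin{itemize}
\item In \cite[Theorem 3.3]{K1}, \eqref{main} is proved when $\fkm I^2\subseteq QI$. Then $\calS$ is torsionfree over a polynomial ring, and the proof constructs a graded Bourbaki sequence of $\calS$.
\item In \cite[Theorem 3.3]{K2}, the extra hypothesis is removed. The proof uses the unmixedness of $\calS$ to build a sequence of unmixed quotients. Each step factors out a copy of the polynomial ring and then the lower-dimensional part of what remains. The steps are counted by localization.
\item In \cite[Remark 2.4]{K3}, $A$ has a coefficient field, and $\rme_1$ is computed by comparing $\calS$ with a free submodule of the same rank over a polynomial ring. Taking this submodule to be generated in degree one also yields \eqref{main} for such rings.
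\end{itemize}

We prove \eqref{main} under the sole assumption $I^3=QI^2$; see Theorem \ref{thm}. Take any composition series of $I^2/QI$ and multiply it by the powers of $Q$. Each step gives a quotient of $k[X_1,\dots,X_d]$. A step giving the whole polynomial ring adds one to both $\rme_1$ and $\rme_2$. Any other step leaves $\rme_1$ unchanged and cannot increase $\rme_2$. This count is the whole proof. Its only inputs are the existence of Hilbert polynomials and the associated graded ring of a regular sequence. It uses no associated primes, localization, Bourbaki sequences, superficial elements or coefficient field.

The inequality and the characterization of equality (Corollary \ref{equality}) are due to Kumashiro, and our contribution is the proof. The idea of writing $\ell_A(\calS_n)$ as a multiple of the Hilbert function of a polynomial ring plus a non-negative error already appears in \cite{K2}. Filtering by a composition series is a standard device over Artinian coefficient rings; see \cite{Bl} and \cite[Example 2.7(b)]{K2}. The simplification comes from allowing arbitrary cyclic factors, so that no structure theory of $\calS$ is required.

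Section \ref{prelim} contains two short lemmas. Section \ref{results} proves the inequality, illustrates it by an example, and then treats the case of equality.

\section{Preliminary}\label{prelim}

\subsection{Powers of a parameter ideal}

Write $Q=(a_1,\dots,a_d)$, and let $\calT=A[Qt]=\bigoplus_{n\ge0}Q^nt^n$ be its Rees algebra. Since $a_1,\dots,a_d$ is a regular sequence, $X_j\mapsto a_jt$ induces a graded isomorphism
\begin{equation}\label{gr}
(A/Q)[X_1,\dots,X_d]\cong \calT/Q\calT=\bigoplus_{n\ge0}Q^n/Q^{n+1}
\end{equation}
by \cite[Theorem 1.1.8]{BH}. In particular,
\[
B:=\calT/\fkm\calT\cong k[X_1,\dots,X_d].
\]

\begin{lem}\label{QnI}
For every $n\ge0$,
\[
\ell_A(A/Q^nI)=\ell_A(A/Q)\binom{n+d}{d}-\ell_A(I/Q)\binom{n+d-1}{d-1}.
\]
\end{lem}

\begin{proof}
By \eqref{gr}, the first term on the right is $\ell_A(A/Q^{n+1})$. Moreover, $Q^nI/Q^{n+1}$ corresponds to the forms of degree $n$ with coefficients in $I/Q$, so its length is $\ell_A(I/Q)\binom{n+d-1}{d-1}$.
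\end{proof}

\subsection{Adjacent ideals}

\begin{lem}\label{cyclic}
Let $J\subset J'$ be ideals of $A$ with $\ell_A(J'/J)=1$. Then there is a graded ideal $\fka\subsetneq B$ such that
\[
J'\calT/J\calT=\bigoplus_{n\ge0}Q^nJ'/Q^nJ\cong B/\fka
\]
as graded $\calT$-modules.
\end{lem}

\begin{proof}
Choose $z\in J'\setminus J$. Then $J'=J+Az$ and $\fkm z\subseteq J$. Hence $J'\calT/J\calT$ is killed by $\fkm$ and is generated by the class of $z$, a nonzero element of degree zero.
\end{proof}

We will use Hilbert's theorem \cite[Theorem 4.1.3]{BH} in the following form. If $\fka\subsetneq B$ is a graded ideal of height $h$, then for $n\gg0$ the function $\ell_A((B/\fka)_n)$ is a polynomial of degree $d-h-1$. Here degree $-1$ means the zero polynomial.

\section{Main results}\label{results}

Set $s=\ell_A(I^2/QI)$, and fix any chain of ideals
\[
QI=J_0\subset J_1\subset\dots\subset J_s=I^2,\qquad \ell_A(J_i/J_{i-1})=1 .
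\]
By Lemma \ref{cyclic}, $J_i\calT/J_{i-1}\calT\cong B/\fka_i$ for graded ideals $\fka_i\subsetneq B$. Put
\[
c=\#\{i\mid \fka_i=0\}\qquad\text{and}\qquad
\varepsilon(n)=\sum_{\fka_i\ne0}\ell_A\big((B/\fka_i)_{n-1}\big).
\]
The case $s=0$ is allowed.

\begin{prop}\label{key}
If $I^3=QI^2$, then for every $n\ge0$,
\begin{multline*}
\ell_A(A/I^{n+1})=\ell_A(A/Q)\binom{n+d}{d}-\big(\ell_A(I/Q)+c\big)\binom{n+d-1}{d-1}\\
+c\binom{n+d-2}{d-2}-\varepsilon(n).
\end{multline*}
\end{prop}

\begin{proof}
The case $n=0$ is clear, as $\varepsilon(0)=0$. For $n\ge1$ we have $I^{n+1}=Q^{n-1}I^2$. Thus the ideals $Q^{n-1}J_i$ form a chain from $Q^nI$ to $I^{n+1}$, and
\[
\ell_A(I^{n+1}/Q^nI)=\sum_{i=1}^s\ell_A\big((B/\fka_i)_{n-1}\big)=c\binom{n+d-2}{d-1}+\varepsilon(n).
\]
Subtract this from the formula of Lemma \ref{QnI}, and use $\binom{n+d-2}{d-1}=\binom{n+d-1}{d-1}-\binom{n+d-2}{d-2}$.
\end{proof}

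The main theorem now follows by comparing coefficients.

\begin{thm}\label{thm}
Let $(A,\fkm)$ be a Cohen--Macaulay local ring of dimension $d\ge2$, let $I$ be an $\fkm$-primary ideal, and let $Q\subseteq I$ be a parameter ideal with $I^3=QI^2$. Then
\[
\rme_1\ge \rme_0-\ell_A(A/I)+\rme_2 .
\]
\end{thm}

\begin{proof}
A nonzero ideal of $B$ has positive height. Hence, for $n\gg0$, $\varepsilon(n)$ is a polynomial of degree at most $d-2$, say
\[
\varepsilon(n)=\delta\binom{n+d-2}{d-2}+(\text{terms of lower degree}).
\]
Since $\varepsilon(n)\ge0$, we have $\delta\ge0$. Proposition \ref{key} gives
\begin{equation}\label{coeff}
\rme_0=\ell_A(A/Q),\qquad \rme_1=\ell_A(I/Q)+c,\qquad \rme_2=c-\delta .
\end{equation}
Therefore $\rme_1-\rme_0+\ell_A(A/I)=c\ge \rme_2$.
\end{proof}

Both kinds of steps occur in the following ideal, the first member of the family in \cite[Example 3.4]{K1}.

\begin{ex}
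Let $A=k[[x,y]]$, $Q=(x^4,y^4)$ and $I=Q+(x^3y,xy^3)$. Then $I^2=\fkm^8$ and $I^3=\fkm^{12}=QI^2$. The module $I^2/QI$ has the $k$-basis $x^6y^2,\,x^2y^6$. For $J_1=QI+(x^6y^2)$ we have $\fka_1=0$ and $\fka_2=(X_1)$. Consequently $c=\delta=1$ and $(\rme_0,\rme_1,\rme_2)=(16,6,0)$.
\end{ex}

\begin{proof}
The claims on $I^2$, $I^3$ and $I^2/QI$ are checked by listing monomials. The ideal $Q^{n+1}I$ is generated by monomials of degree $4n+8$ whose $x$-exponents are not congruent to $2$ modulo $4$. It therefore contains none of the $n+1$ monomials generating $x^6y^2Q^n$, and so $\fka_1=0$. The relation $x^4\cdot x^2y^6=y^4\cdot x^6y^2$ shows that $X_1\in\fka_2$. No power of $X_2$ lies in $\fka_2$, because $x^2y^{4n+6}\notin Q^nJ_1$. Finally, apply \eqref{coeff} with $\ell_A(A/Q)=16$ and $\ell_A(I/Q)=5$.
\end{proof}

We turn to the case of equality, which needs one more lemma. Its proof adapts two known arguments: the proof that $\calS$ is unmixed (see \cite[Lemma 2.1]{GNO}) and the depth argument in \cite[Theorem 1.1(b)]{K2}.

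\begin{lem}\label{first}
If $\fka_1=\dots=\fka_{i-1}=0$ and $\fka_i\ne0$, then $\height\fka_i=1$.
\end{lem}

\begin{proof}
Suppose that $\height\fka_i\ge2$. By prime avoidance, $\fka_i$ contains nonzero coprime polynomials $f$ and $g$. Lift them to $u,v\in\calT$, and set
\[
L=\calT/QI\calT,\qquad N_j=J_j\calT/QI\calT\subseteq L,\qquad N=N_{i-1}.
\]

First, $u$ is a non-zerodivisor on $L$. Indeed, the submodule $Q\calT/QI\calT$ of $L$ embeds in $\calT/I\calT$ by multiplication by $t$, and the corresponding quotient of $L$ is $\calT/Q\calT$. By \eqref{gr}, $\calT/I\calT$ and $\calT/Q\calT$ are polynomial rings over $A/I$ and $A/Q$. As $f\neq0$, the image of $u$ in each has a unit coefficient, so it is a non-zerodivisor by McCoy's theorem.

Second, $v$ acts injectively on $N/uN$. For $1\le j<i$ we have $N_j/N_{j-1}\cong B$. Since $f$ is a non-zerodivisor on $B$, the sequence
\[
0\to N_{j-1}/uN_{j-1}\to N_j/uN_j\to B/fB\to0
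\]
is exact. As $g$ acts injectively on $B/fB$ and $N_0=0$, the claim follows by induction on $j$.

Now take $z\in J_i\setminus J_{i-1}$, and let $\xi\in L$ be its class. Since $f,g\in\fka_i$, both $u\xi$ and $v\xi$ lie in $N$. Then $v(u\xi)=u(v\xi)\in uN$, so $u\xi\in uN$ by the second claim. The first claim gives $\xi\in N$. In degree zero this says $z\in J_{i-1}$, a contradiction.
\end{proof}

Let $G=\bigoplus_{n\ge0}I^n/I^{n+1}$. To express the result in terms of $G$, we quote a criterion of Huckaba and Marley \cite[Theorem 4.7(b)]{HM}. If $k$ is infinite, then for any minimal reduction $Q$ of $I$,
\begin{equation}\label{HMcrit}
\depth G\ge d-1\quad\Longleftrightarrow\quad \rme_1=\sum_{n\ge0}\ell_A(I^{n+1}/QI^n).
\end{equation}

\begin{cor}[{cf. \cite[Corollary 3.6(1)]{K1}, \cite[Theorem 3.3]{K2}}]\label{equality}
Suppose that $k$ is infinite and $I^3=QI^2$. The following are equivalent.
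\begin{enumerate}[{\rm (1)}]
\item $\rme_1=\rme_0-\ell_A(A/I)+\rme_2$.
\item $\fka_i=0$ for all $1\le i\le s$.
\item $\depth G\ge d-1$.
\end{enumerate}
Under these conditions, $\rme_2=\ell_A(I^2/QI)$ and
\[
\ell_A(A/I^{n+1})=\rme_0\binom{n+d}{d}-\rme_1\binom{n+d-1}{d-1}+\rme_2\binom{n+d-2}{d-2}
\]
for every $n\ge0$. If $\fkm I^2\subseteq QI$, the conditions are also equivalent to $\calS\cong B(-1)^{\oplus s}$.
\end{cor}

\begin{proof}
By \eqref{coeff}, condition (1) says that $\delta=0$. If (2) holds, then $\varepsilon=0$ and $c=s$, which gives (1) and both formulas. If (2) fails, some $\fka_i$ has height one by Lemma \ref{first}. The Hilbert polynomial of $B/\fka_i$ then has degree exactly $d-2$, so $\delta>0$ and (1) fails.

The sum in \eqref{HMcrit} equals $\ell_A(I/Q)+s$, whereas $\rme_1=\ell_A(I/Q)+c$. Hence (3) is equivalent to $c=s$, which is (2).

Finally, suppose that $\fkm I^2\subseteq QI$. Then $\calS(1)\cong I^2\calT/QI\calT$ is a $B$-module generated by $s$ elements of degree zero. The resulting surjection $B^{\oplus s}\to\calS(1)$ is bijective if and only if $s\,\ell_A(B_n)=\sum_{i=1}^s\ell_A((B/\fka_i)_n)$ for all $n$. This again is (2).
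\end{proof}

We end by noting that the same count gives the bound of \cite[Proposition 3.2(a)]{K2} for larger reduction numbers.

\begin{rem}
Suppose that $I^{r+1}=QI^r$ with $r\ge2$, and form the ideals $\fka_i$ from a composition series of $I^r/Q^{r-1}I$ instead. Let $c$ again be the number of zero ideals among them. Multiplying the series by $Q^{n-r+1}$ gives, for $n\ge r-1$,
\[
\ell_A(I^{n+1}/Q^nI)=c\binom{n+d-r}{d-1}+\varepsilon(n),
\]
where $\varepsilon(n)\ge0$ is eventually a polynomial of degree at most $d-2$. We have
\[
\binom{n+d-r}{d-1}=\binom{n+d-1}{d-1}-(r-1)\binom{n+d-2}{d-2}+(\text{terms of lower degree}).
\]
Lemma \ref{QnI} therefore yields $\rme_1=\rme_0-\ell_A(A/I)+c$ and
\[
\rme_2\le (r-1)\big(\rme_1-\rme_0+\ell_A(A/I)\big).
\]
\end{rem}

\end{document}
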